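\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Void}{\mathsf{Void}}
\newcommand{\ETCS}{\mathsf{ETCS}}
\newcommand{\HOL}{\mathsf{HOL}}
\newcommand{\HOLC}{\mathsf{HOLC}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\para}[1]{\par\medskip\noindent\textit{#1}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\title[Classical reasoning in elementary toposes]
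{Classical reasoning in the internal languages of elementary toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The internal language of an elementary topos is constructive, so classical
theorems are not automatically available in it. Barr's theorem recovers those
that belong to geometric logic, but it requires a Grothendieck topos over a base
with choice, and geometric logic cannot express well-foundedness. We prove a
version of Barr's theorem without these two restrictions. Every small elementary
topos with a natural numbers object has a family of exact functors into models of
Lawvere's set theory $\ETCS$, which includes choice. These functors preserve the
natural numbers and well-founded relations, and they jointly reflect isomorphisms
and well-foundedness. We deduce that an implication between inductive
well-foundedness or covering statements about finitarily described data holds in
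every such topos if and only if $\ETCS$ proves its classical form. The classical
forms include all $\Pi^1_2$ sentences, and the data need not be decidable. As
examples we obtain constructive versions of the labelled graph minor theorem, the
Eakin--Nagata theorem, and Krull's intersection theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \textbf{internal language theorem} matches a class of categories with a type
theory. Van der Weide~\cite{vdW} proved such theorems for many classes of univalent
categories. For elementary toposes with a natural numbers object, the language is
extensional Martin-L\"of type theory with quotients, natural numbers, and a type of
all propositions. What we prove in this language holds for sheaves, in realizability
toposes, and for the sets of univalent foundations with resizing~\cite{RS15}. In
exchange, we may use neither excluded middle nor the axiom of choice.

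Once the language is known, the next question is what it proves. In particular, we
would like to see from the shape of a classical theorem that it holds in every topos,
without having to find a new proof.

\para{Barr's Theorem.}
The standard answer is due to Barr~\cite{Bar74}. Every Grothendieck topos receives a
surjective geometric morphism from a topos that satisfies the axiom of choice. Hence,
implications of \textbf{geometric logic} that have a classical proof hold in every
Grothendieck topos.

This answer has two limitations. First, the covering topos inherits choice from the
category of sets. An elementary topos has no such base, and it need not have such a
cover (Remark~\ref{rem:no-cover}). Second, geometric logic cannot say that a relation
is well-founded. Theorems about termination, well-quasi-orders, and Noetherian rings
have well-foundedness in their hypotheses, and often in their conclusions as well.

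\para{Well-Foundedness.}
Constructively, the useful notion of well-foundedness is the \textbf{inductive} one,
which says that the relation admits proofs by induction. It is stronger than the
absence of infinite descending sequences. Classical proofs tend to argue with such
sequences, and they use choice to build them. For this reason, constructive
counterparts have mostly been found one at a time. Examples are Hilbert's basis
theorem~\cite{CP99} and Kruskal's theorem~\cite{Vel04}.

We treat these inductive notions uniformly using \textbf{sites}, which are
presentations of pointfree spaces. A site is \textbf{void} if the space that it
presents is empty, and this is an inductive statement. Its classical counterpart says
that the site has no \textbf{point}. Table~\ref{tab:sites} lists the cases that we use.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|c|c|c}
Data & The site is void & A point amounts to & Example\\
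\hline
$A\subseteq X$ & $A=X$ & an element outside $A$ & \ref{exa:subset}\\
relation $\prec$ & $\prec$ is well-founded & infinite descent & \ref{exa:wf}\\
$G\subseteq\List(A)$ & $G$ is an inductive bar & a sequence avoiding $G$ & \ref{exa:bar}
\end{tabular}
\medskip
\caption{Statements expressed by sites}
\label{tab:sites}
\end{table}

\para{Contributions.}
We prove three theorems. In each of them, classical mathematics is represented by
$\ETCS$~\cite{Law64}, the first-order theory of well-pointed toposes with a natural
numbers object in which all epimorphisms split.

The first is an \textbf{embedding theorem} (Theorem~\ref{thm:embedding}). Every small
topos with a natural numbers object has a family of functors into models of $\ETCS$
that preserve finite limits, finite colimits, the natural numbers, and void sites.
These functors jointly reflect isomorphisms and void sites.

The second gives a \textbf{Kripke semantics} (Theorem~\ref{thm:kripke}) whose worlds
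are these functors. It describes the first-order logic of the topos together with
inductive well-foundedness.

The third is a \textbf{transfer theorem} (Theorem~\ref{thm:transfer}). Consider a
statement of the form ``if the sites $H_1,\dots,H_k$ are void, then the site $K$ is
void'', where the sites are built in a finitary way from arbitrary data. It holds in
every topos with a natural numbers object if and only if $\ETCS$ proves the
corresponding statement about points for countable data. So for this class of
statements we determine exactly what the internal language proves.

\para{Overview.}
Section~\ref{sec:sites} introduces sites and finitary formulas. In
Section~\ref{sec:boolean} we pass from a site that is not void to a Boolean topos in
which it has a point, and in Section~\ref{sec:choice} we build models of choice inside
Boolean toposes. We combine these steps in Section~\ref{sec:embedding} to obtain the
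first two theorems. The transfer theorem and its applications are in
Section~\ref{sec:transfer}. We compare with earlier work in Section~\ref{sec:related},
and we say in Section~\ref{sec:conclusion} what remains open.

\section{Sites in Elementary Toposes}
\label{sec:sites}

From now on, \textbf{topos} means elementary topos with a natural numbers object $\N$.
We reason inside toposes in intuitionistic higher-order logic~\cite{LS86}, which is
part of the type theory mentioned above. We reason about toposes in ordinary set
theory. An object is \textbf{countable} if it has a monomorphism into $\N$, and a topos
is \textbf{degenerate} if $0\cong 1$. Models of $\ETCS$ are nondegenerate by
definition.

\subsection{Void Sites}
The following notions come from formal topology~\cite{CSSV03}. We state them in the
internal language.

\begin{defi}
A \textbf{site} consists of a preordered set $(P,\le)$, a set $I$, a map $t:I\to P$,
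and a relation $C\subseteq I\times P$. We read $i\in I$ as saying that $t(i)$ is
covered by the elements $c$ with $C(i,c)$. A subset $U\subseteq P$ is an
\textbf{ideal} if the following hold.
\begin{itemize}
\item[(I1)] If $q\le p$ and $p\in U$, then $q\in U$.
\item[(I2)] Suppose that $p\le t(i)$, and that $q\in U$ whenever $q\le p$, $q\le c$,
  and $C(i,c)$. Then $p\in U$.
\end{itemize}
The site is \textbf{void} if every ideal equals $P$. A \textbf{point} is a subset
$x\subseteq P$ that is inhabited, upward closed, and downward directed, and such that
$t(i)\in x$ implies that there is $c\in x$ with $C(i,c)$.
\end{defi}

Ideals are closed under intersections. So there is a least ideal, and the site is void
if and only if that ideal is $P$. When we say that a site in a topos is \emph{not
void}, we mean that the topos does not satisfy the statement that it is void.

\begin{prop}
\label{prop:points}
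A void site has no point. Assuming excluded middle, the converse holds if $P$ and $I$
are countable.
\end{prop}

\begin{proof}
Let $x$ be a point and put $U=\{p\mid p\notin x\}$. Then (I1) holds because $x$ is
upward closed. Assume the hypotheses of (I2) and suppose that $p\in x$. Then
$t(i)\in x$, so we have $c\in x$ with $C(i,c)$, and we have $q\in x$ below $p$ and
$c$. This contradicts $q\in U$. Hence $U$ is an ideal. Since $x$ is inhabited, $U=P$
is impossible.

For the converse we may assume that $P,I\subseteq\N$. Let $U$ be an ideal and let
$p_0\notin U$. Fix a sequence $(i_n)$ in which every number occurs infinitely often.
If $i_n\in I$ and $p_n\le t(i_n)$, then by (I2) there is $q\notin U$ below $p_n$ and
below some $c$ with $C(i_n,c)$, and we let $p_{n+1}$ be the numerically least such
$q$. Otherwise we put $p_{n+1}=p_n$. Then $\{p\mid\exists n.\ p_n\le p\}$ is a point.
\end{proof}

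\begin{exa}
\label{exa:subset}
Given $A\subseteq X$, let $P$ be $X$ with the discrete order, let $t$ be the inclusion
of $I=A$, and let $C$ be empty. The ideals are the subsets containing $A$, so this
site is void if and only if $A=X$. Its points are the singletons $\{a\}$ with
$a\notin A$. Taking $X=1$, we get a site for every proposition.
\end{exa}

\begin{exa}
\label{exa:wf}
Let $\prec$ be a relation on $X$. A subset is \emph{inductive} if it contains $a$
whenever it contains all $b\prec a$, and $\prec$ is \textbf{well-founded} if $X$ is the
only inductive subset. Let $P$ be $X$ with the reflexive transitive closure of
$\prec$, let $t$ be the identity on $I=X$, and let $C(a,b)$ mean $b\prec a$.

This site is void if and only if $\prec$ is well-founded. Indeed, every ideal is
inductive. Conversely, the least inductive subset $W$ is closed under predecessors,
which gives (I1). For (I2), let $p\le a$. Either $p=a$, and then the hypothesis of (I2)
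puts all $b\prec a$ in $W$, or $p\le b\prec a$ for some $b$, and then the hypothesis
applies to $q=p$.
\end{exa}

\begin{exa}
\label{exa:bar}
Let $G\subseteq\List(A)$ be closed under extension of lists. Let $W$ be the least set
of lists that contains $G$ and that contains $s$ whenever it contains $s\cdot a$ for
all $a\in A$. We say that $G$ is an \textbf{inductive bar} if $W$ contains the empty
list. Let $P$ be $\List(A)$, where $s'\le s$ if $s'$ extends $s$. We take
$I=\List(A)+G$. The first summand says that each $s$ is covered by the lists
$s\cdot a$, and the second says that each $s\in G$ is covered by the empty family.

This site is void if and only if $G$ is an inductive bar. Indeed, every ideal contains
$W$, and an ideal containing the empty list is $P$. Conversely, the set of $s\in W$
with $s\cdot a\in W$ for all $a$ satisfies both closure conditions, so it equals $W$.
This gives (I1) for $W$, and (I2) follows as in Example~\ref{exa:wf}. The points
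correspond to sequences $\N\to A$ with no initial segment in $G$.
\end{exa}

\subsection{Finitary Formulas}
Next we describe the constructions that we allow on the data.

\begin{defi}
A \textbf{finitary language} has finitely many basic sorts, function symbols, and
relation symbols. Its sorts are generated from the basic sorts, $1$, and $\N$ by
$\times$, $+$, and $\List$. Its terms may use constructors, projections, case
distinction, and primitive recursion on numbers and lists. Its \textbf{formulas} are
built from atomic formulas, including equations, by $\top$, $\bot$, $\wedge$, $\vee$,
$\exists$, and bounded quantifiers $\forall k<n$. A \textbf{finitary theory} is a
finite set of sentences $\forall\vec x\,(\varphi\to\psi)$ with $\varphi$ and $\psi$
finitary.
\end{defi}

In a model, the basic sorts are arbitrary objects and the relations are arbitrary
subobjects. Neither equality nor the relations have to be decidable. The three sites
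above are defined by finitary formulas from their data.

We call a functor between toposes \textbf{arithmetic} if it preserves finite limits,
finite colimits, and $\N$. Inverse images of geometric morphisms are
arithmetic~\cite{Joh02}.

\begin{prop}
\label{prop:finitary}
Arithmetic functors preserve the interpretation of finitary sorts, terms, and formulas.
In particular, they preserve models of finitary theories, sites, and points.
\end{prop}

\begin{proof}
Such a functor preserves products, sums, images, and finite unions and intersections.
This covers $\times$, $+$, and every logical operation other than $\forall k<n$.

A triple $(L,\mathsf{nil},\mathsf{cons})$ is a list object for $A$ if and only if the
map $1+A\times L\to L$ is invertible and there is $\ell:L\to\N$ with
$\ell(\mathsf{nil})=0$ and $\ell(\mathsf{cons}(a,s))=\ell(s)+1$. Indeed, under these
conditions the canonical map $\List(A)\to L$ is injective by induction on lists, and
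surjective by induction on $\ell$. So list objects are preserved.

A function defined by recursion is the only solution of its defining equations, and
these are preserved. Likewise, $\forall k<n.\,\varphi(k)$ is the only predicate $\psi$
such that $\psi(0)$ holds and $\psi(n+1)$ is equivalent to $\psi(n)\wedge\varphi(n)$.
\end{proof}

\section{Boolean Toposes with a Generic Point}
\label{sec:boolean}

Our first step is to gain excluded middle. We need to do so in a way that keeps void
sites void, while a given site that is not void acquires a point. The first
requirement is met by every geometric morphism.

\begin{prop}
\label{prop:preserve}
Let $f:\F\to\E$ be a geometric morphism. If $H$ is a void site in $\E$, then $f^*H$ is
void in $\F$.
\end{prop}

\begin{proof}
Write $H=(P,I,t,C)$ and let $U$ be the least ideal of $f^*H$. Let $V\subseteq P$ be
the pullback of $f_*U$ along the unit $P\to f_*f^*P$. For each subobject $Z$ of $P$ we
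have $Z\subseteq V$ if and only if $f^*Z\subseteq U$. We show that $V$ is an ideal.
Then $V=P$, and so $U=f^*P$.

The functor $f^*$ sends the downward closure of $V$ to the downward closure of $f^*V$,
which lies in $U$. This gives (I1). For (I2), let $W\subseteq P\times I$ consist of the
pairs $(p,i)$ that satisfy the hypotheses of (I2) for $V$. The implications
\[
W(p,i)\to p\le t(i),
\qquad
W(p,i)\wedge C(i,c)\wedge q\le p\wedge q\le c\to V(q)
\]
hold in $\E$. They are finitary if we treat $W$ and $V$ as relation symbols, so they
hold in $\F$ for $f^*W$ and $f^*V$. Since $f^*V\subseteq U$ and $U$ is an ideal, the
first projection of $f^*W$ lies in $U$. As $f^*$ preserves images, the first
projection of $W$ lies in $V$.
\end{proof}

For the second requirement we use two standard facts~\cite{JT84,Joh02}.
\begin{itemize}
\item Every frame $L$ in $\E$ has a topos of sheaves with a geometric morphism
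  $f:\mathsf{Sh}(L)\to\E$. Subobjects of $f^*X$ correspond naturally to maps $X\to L$.
  Finite intersections and unions are computed pointwise, and $\exists$ is computed by
  joins. For $R\subseteq X$, the subobject $f^*R$ corresponds to
  $a\mapsto\bigvee\{1\mid a\in R\}$.
\item The $\neg\neg$-sheaves in a topos form a Boolean subtopos that contains $0$ and
  $1$. So this subtopos is nondegenerate if the original topos is.
\end{itemize}

\begin{problem}
\label{prob:generic}
Given a site $K$ in $\E$, to construct a geometric morphism $f:\F\to\E$ and a point of
$f^*K$, such that $\F$ is degenerate only if $K$ is void.
\end{problem}

\begin{construction}[for Problem~\ref{prob:generic}]
\label{con:generic}
Write $K=(P,I,t,C)$. The downward closed subsets of $P$ form a frame, with implication
\[
(S\Rightarrow U)=\{p\mid\forall q\le p.\ q\in S\to q\in U\}.
\]
If $U$ is an ideal, then so is $S\Rightarrow U$. To see this, assume the hypotheses of
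(I2) for $S\Rightarrow U$ at $(p,i)$, and let $p'\le p$ be in $S$. Every $q$ below $p'$
and below some $c$ with $C(i,c)$ lies in both $S$ and $S\Rightarrow U$, and thus in
$U$. Hence $p'\in U$.

Since ideals are also closed under intersections, they form a frame $L$, and the map
$j$ that sends a downward closed set to the ideal it generates is a frame homomorphism.
We take $\F=\mathsf{Sh}(L)$, and we let $x\subseteq f^*P$ correspond to
$p\mapsto j(\dn p)$. This map is monotone, and we have
\[
\bigvee_{p} j(\dn p)=1,
\qquad
j(\dn p)\wedge j(\dn p')=\bigvee_{q\le p,\,p'} j(\dn q),
\qquad
j(\dn t(i))\le\bigvee_{C(i,c)} j(\dn c).
\]
The two equations hold because $j$ is a frame homomorphism, and the inequality is (I2)
with $p=t(i)$. Thus $x$ is a point. If $\F$ is degenerate, then $0=1$ in $L$, which
means that the least ideal is $P$. \qed
\end{construction}

\begin{problem}
\label{prob:boolean}
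Given an object $D$ of $\E$ and a site $K$ in $\E$ that is not void, to construct a
nondegenerate Boolean topos $\B$, a geometric morphism $f:\B\to\E$, a point of $f^*K$,
and a monomorphism $f^*D\to\N$.
\end{problem}

\begin{construction}[for Problem~\ref{prob:boolean}]
\label{con:boolean}
Construction~\ref{con:generic} gives a nondegenerate topos $\E_1$ over $\E$ in which
$K$ has a point. Let $D_1$ be the inverse image of $D$ in $\E_1$.

Consider the following site in $\E_1$. Its preorder is $\List(D_1)$, ordered by
extension. For each $d\in D_1$, the empty list is covered by the lists in which $d$
occurs. The empty subset is an ideal, because the hypothesis of (I2) at $(p,d)$ fails
for $q=c=p\cdot d$. Since $\E_1$ is nondegenerate, this site is not void. Applying
Construction~\ref{con:generic} again, we get a nondegenerate topos $\E_2$ over $\E_1$
in which it has a point $y$. The relation ``some list in $y$ has $d$ in position $n$''
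is single-valued in $d$ because $y$ is directed, and every $d$ occurs because of the
covers. So it is a partial surjection from $\N$ onto the inverse image of $D_1$.

Let $\B$ be the topos of $\neg\neg$-sheaves in $\E_2$, and let $f$ be the composite
geometric morphism. By Proposition~\ref{prop:finitary}, the point of $K$ and the
partial surjection pass to $\B$. Since $\B$ is Boolean, we can send each element of
$f^*D$ to its least preimage, and this is the desired monomorphism. \qed
\end{construction}

\section{Models of Choice in Boolean Toposes}
\label{sec:choice}

The topos $\B$ has excluded middle, but it need not have choice. However, our data have
become relations on $\N$. In this section we place such relations in a model of choice
that has the same natural numbers. By G\"odel's second incompleteness theorem we cannot
expect a model of all of $\ETCS$ inside $\B$, so we treat finitely many types at a time.

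\begin{defi}
The theory $\HOL$ is the following many-sorted theory in classical first-order logic.
Its sorts are the \textbf{types}, which are generated from $1$ and $\N$ by products
$\sigma\times\tau$ and power types $\Pow\tau$. It has symbols for zero, successor, the
element of $1$, pairing, projections, and membership. Its axioms are those for $1$ and
products, Peano's axioms with induction for elements of $\Pow\N$, extensionality, and
comprehension for all formulas.

The theory $\HOLC$ adds, for each type $\tau$, the axiom that some element of
$\Pow(\tau\times\tau)$ is a linear order for which every inhabited element of
$\Pow\tau$ has a least member.
\end{defi}

Every Boolean topos interprets $\HOL$. Every model $M$ of $\HOLC$ determines a model
$\Sc(M)$ of $\ETCS$ by the usual construction of a topos from a type
theory~\cite{LS86}. The objects of $\Sc(M)$ are the elements of the power types of $M$,
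and its morphisms are the functional relations in $M$. An epimorphism is split by
taking least preimages.

\begin{prop}
\label{prop:choice}
Let $\Sigma$ be a finite set of types that contains $\Pow\N$ and $\Pow(\N\times\N)$ and
is closed under subexpressions. The following holds in every Boolean topos. Given
finitely many subsets $r_1,\dots,r_m$ of $\N$ or of $\N\times\N$, there are subsets
$A_\tau\subseteq\tau$ for $\tau\in\Sigma$ such that
\begin{itemize}
\item $A_1=1$, $A_\N=\N$, and $A_{\sigma\times\tau}=A_\sigma\times A_\tau$;
\item each $r_k$ belongs to $A_{\Pow\N}$ or to $A_{\Pow(\N\times\N)}$;
\item with the actual operations and membership, the $A_\tau$ satisfy every axiom of
  $\HOLC$ that mentions only types in $\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
We reason in classical higher-order logic without choice. Let $X$ be the disjoint union
of the power types in $\Sigma$. A subset $A\subseteq X$ determines sets $A_\tau$ by the
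equations in the first item and by $A_{\Pow\tau}=A\cap\Pow\tau$. A \emph{stage} is a
subset $A\subseteq X$ together with a well-order on $A$, such that every element of
$A_{\Pow\tau}$ is a subset of $A_\tau$.

In a stage, every $A_\tau$ carries a well-order $<_\tau$. We use the usual order on
$\N$, the given order on power types, and the lexicographic order on products. We view
the stage as a structure with sorts $A_\tau$, whose signature consists of the symbols
of $\HOL$ for $\Sigma$, the orders $<_\tau$, and predicates for the $r_k$. This
structure has finitely many sorts, each of which is a set, so its satisfaction relation
is definable.

Let $A^+$ consist of $A$ together with, for each $\Pow\tau\in\Sigma$, all subsets of
$A_\tau$ that are definable in this structure with parameters. Definitions are
well-ordered, first by the G\"odel number of the formula and then lexicographically by
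the parameters. We order $A^+$ by putting $A$ first and comparing new elements by their
least definitions. Then $A^+$ is a stage, and $A$ is an initial segment of it.

Order the stages by the relation of being an initial segment. Every chain of stages has
a supremum, namely its union, and $A\le A^+$ for every stage $A$. The Bourbaki--Witt
theorem says that an inflationary map on a poset with suprema of all chains has a fixed
point. It holds in every Boolean topos and needs no choice~\cite{BL13}. So there is a
stage with $A^+=A$.

We check the axioms for this stage. Extensionality holds because elements of
$A_{\Pow\tau}$ are subsets of $A_\tau$. Peano's axioms hold because $A_\N=\N$, and the
axioms for $1$ and products hold by definition. Comprehension holds because $A^+=A$.
For the same reason, $A$ contains each $r_k$, and it contains $<_\tau$ whenever
$\Pow(\tau\times\tau)\in\Sigma$. Since $<_\tau$ is a well-order, it witnesses the
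remaining axiom.
\end{proof}

Call a sentence \textbf{universal} if it has the form $\forall Z:\Pow\N.\ \varphi$,
where $\varphi$ quantifies only over $\N$ and may mention the $r_k$. A true universal
sentence is also true in the structure of Proposition~\ref{prop:choice}, because that
structure has all numbers and only some of the subsets of $\N$. This is how void sites
will stay void.

\section{The Classical Worlds of a Topos}
\label{sec:embedding}

Now we combine the two steps using the compactness theorem. Throughout this section,
$\E$ is a small topos.

\begin{defi}
A \textbf{world} of $\E$ is a model $\Sc$ of $\ETCS$ together with an arithmetic
functor $F:\E\to\Sc$ that preserves void sites and whose values are countable.
\end{defi}

\subsection{The Embedding Theorem}
We describe worlds by a first-order theory $\Theta$. It extends $\HOLC$ with a constant
$[X]:\Pow\N$ for each object $X$ of $\E$, a constant $[u]:\Pow(\N\times\N)$ for each
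morphism $u$, and a constant $\nu:\Pow(\N\times\N)$. A site $H$ in $\E$ is given by
finitely many objects and morphisms, and we write $[H]$ for the data named by their
constants. The additional axioms of $\Theta$ are as follows.
\begin{itemize}
\item[(a)] For $u:X\to Y$, the relation $[u]$ is a function from $[X]$ to $[Y]$.
  Identities and composites are respected.
\item[(b)] The terminal object, the initial object, each pullback square, and each
  binary coproduct diagram of $\E$ are sent to diagrams of the same kind. We express
  this using the usual descriptions in terms of elements.
\item[(c)] Let $e:Y\to Q$ be a coequalizer of $u,v:X\to Y$ in $\E$. Then $[e]$ is
  surjective. Moreover, if $Z\subseteq[Y]$ satisfies
  $[u](a)\in Z\leftrightarrow[v](a)\in Z$ for all $a\in[X]$, then $Z$ is a union of
  fibers of $[e]$.
\item[(d)] The relation $\nu$ is a bijection from $\N$ to $[\N]$ that commutes with
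  zero and successor.
\item[(e)] For each void site $H$ in $\E$, the site $[H]$ is void.
\end{itemize}
Each of these axioms is universal. Given (a), axiom (c) says that $[e]$ is a
coequalizer of $[u]$ and $[v]$. Hence every model $M$ of $\Theta$ determines a world,
namely the functor $\E\to\Sc(M)$ that sends $X$ to $[X]$.

\begin{prop}
\label{prop:consistent}
Let $K$ be a site in $\E$ that is not void. Then $\Theta$ has a model in which $[K]$
has a point.
\end{prop}

\begin{proof}
Add a constant $x:\Pow\N$ and the axiom that $x$ is a point of $[K]$. This axiom only
quantifies over numbers. By the completeness theorem, it suffices to show that each
finite subset $\Theta_0$ of the resulting theory is consistent.

Let $D$ be the coproduct of the finitely many objects involved in $\Theta_0$ and in
$K$, and take $f:\B\to\E$ from Construction~\ref{con:boolean}. For each of these
objects $X$, the monomorphism $f^*D\to\N$ identifies $f^*X$ with a subobject of $\N$.
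We interpret $[X]$ as this subobject, and $[u]$ as the graph of $f^*u$. We interpret
$\nu$ using the isomorphism $\N\cong f^*\N$, and $x$ as the given point of $f^*K$.

The instances of (a)--(d) in $\Theta_0$ hold in $\B$ because $f^*$ is arithmetic. The
instances of (e) hold by Proposition~\ref{prop:preserve}, and the axiom for $x$ holds
by construction. Now apply Proposition~\ref{prop:choice} in $\B$, where $\Sigma$
contains all types in $\Theta_0$ and where the $r_k$ interpret the constants in
$\Theta_0$. The resulting structure satisfies the axioms of $\HOLC$ in $\Theta_0$. It
also satisfies the other axioms in $\Theta_0$, because they are universal.

Classical first-order logic is sound in the Boolean topos $\B$. So if $\Theta_0$ were
inconsistent, then $\B$ would satisfy $\bot$. This is impossible, since $\B$ is
nondegenerate.
\end{proof}

\begin{thm}
\label{thm:embedding}
Let $\E$ be a small topos. A site $K$ in $\E$ is void if and only if $FK$ has no point
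for every world $F$. There is a set of worlds that jointly reflects void sites,
isomorphisms, and well-founded relations.
\end{thm}

\begin{proof}
If $K$ is void, then so is $FK$, and it has no point by
Proposition~\ref{prop:points}. If $K$ is not void, then
Proposition~\ref{prop:consistent} gives a world $F_K$ such that $F_KK$ has a point.

The worlds $F_K$ form a set that jointly reflects void sites. By
Proposition~\ref{prop:finitary} and Example~\ref{exa:wf}, they jointly reflect
well-founded relations. By Example~\ref{exa:subset}, a monomorphism is invertible if
every $F_K$ inverts it. For an arbitrary morphism $u$ inverted by every $F_K$, apply
this to the image of $u$ and to the diagonal into the kernel pair of $u$. It follows
that $u$ is epic and monic, and thus invertible.
\end{proof}

Taking the product of these worlds gives a statement in the style of Barr.

\begin{cor}
Every small topos has a conservative arithmetic functor, which preserves and reflects
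well-founded relations, into a topos in which all epimorphisms split. \qed
\end{cor}

\begin{rem}
\label{rem:no-cover}
In general this functor cannot be an inverse image. Let $\E$ be the category of sets of
a model of ZF in which choice cannot be forced by a set of conditions~\cite{Bla79}.
Suppose that $\Sc\to\E$ is a geometric morphism, where $\Sc$ is nondegenerate and its
epimorphisms split. Factor it as a hyperconnected morphism $\Sc\to\mathsf{Sh}(L)$
followed by a localic one. The inverse image of the first factor is fully faithful, so
epimorphisms split in $\mathsf{Sh}(L)$. Then $L$ is a nontrivial complete Boolean
algebra that forces choice, which is a contradiction.
\end{rem}

\subsection{Kripke Semantics}
Worlds need not preserve implication or universal quantification. We recover these
operations, and well-foundedness with parameters, by letting the world vary.

For a world $F:\E\to\Sc$, we write $|F|X$ for the set of morphisms $1\to FX$. Since
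$\Sc$ is well-pointed, the functor $|F|$ preserves finite limits, images, and finite
unions. A \textbf{transition} $\alpha:F\to G$ between worlds is a natural
transformation $|F|\to|G|$.

A \textbf{family of sites} over $X$ is a site $K$ in the slice $\E/X$. We write
$\Void(K)\subseteq X$ for the subobject of those $a$ for which the fiber $K_a$ is void.
Forgetting the maps to $X$ gives a site in $\E$, called the \textbf{total site}. The
conditions on an ideal are fiberwise, so the total site is void if and only if
$\Void(K)=X$. A point of the total site is the same as an element $a$ together with a
point of $K_a$.

\begin{thm}
\label{thm:kripke}
Let $K$ be a family of sites over $X$, let $F$ be a world, and let $a\in|F|X$. Then
$a\in|F|\Void(K)$ if and only if, for every transition $\alpha:F\to G$, the site
$(GK)_{\alpha(a)}$ has no point.
\end{thm}

\begin{proof}
Suppose that $a\in|F|\Void(K)$, so that $\alpha(a)\in|G|\Void(K)$. The restriction of
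$K$ to $\Void(K)$ has a void total site. Its image under $G$ is void, so none of the
fibers of that image has a point.

Now suppose that $a\notin|F|\Void(K)$. Extend $\Theta$ with a constant $c_{Y,b}:\N$ for
each object $Y$ and each $b\in|F|Y$. Add the axioms
\[
c_{Y,b}\in[Y],
\qquad
[u](c_{Y,b})=c_{Y',\,|F|u(b)}\quad\text{for }u:Y\to Y',
\]
and the axiom that the fiber of $[K]$ at $c_{X,a}$ has a point. A model of this theory
gives a world $G$ and a transition $b\mapsto c_{Y,b}$ such that $(GK)_{\alpha(a)}$ has
a point. By compactness, it suffices to satisfy $\Theta$ together with finitely many of
the new axioms.

Let $(Y_j,b_j)$ be the pairs that they mention, including $(X,a)$. The mentioned
equations make the $Y_j$ into a finite diagram. Let $Y$ be its limit, with projections
$u_j:Y\to Y_j$, and let $u:Y\to X$ be the projection for $(X,a)$. Since $|F|$ preserves
finite limits, there is $b\in|F|Y$ that projects to each $b_j$. In particular $b$
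projects to $a$, so $u$ does not factor through $\Void(K)$. Thus the total site of the
pullback $u^*K$ is not void. Proposition~\ref{prop:consistent} gives a model of
$\Theta$ with an element $y\in[Y]$ and a point of the fiber of $[K]$ at $[u](y)$.
Interpreting $c_{Y_j,b_j}$ as $[u_j](y)$ satisfies the given axioms.
\end{proof}

Let $u:Y\to X$ and $A\subseteq Y$. The site of Example~\ref{exa:subset} is a family $K$
over $X$, and $\Void(K)=\forall_uA$. In this case Theorem~\ref{thm:kripke} is Kripke's
clause for $\forall$, and for monic $u$ it is his clause for $\to$. So the first-order
logic of $\E$ is that of a Kripke model whose worlds are models of $\ETCS$. By
Example~\ref{exa:wf} and Proposition~\ref{prop:points}, a relation is forced to be
well-founded at a world exactly when it is classically well-founded at all later
worlds.

\section{The Transfer Theorem}
\label{sec:transfer}

We now return to the question from the introduction.

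\begin{defi}
A \textbf{covering principle} consists of a finitary theory $\T$ and finitary
definitions of sites $H_1,\dots,H_k,K$ in models of $\T$. We allow $k=0$.
\begin{itemize}
\item Its \textbf{inductive form} says the following about a model of $\T$: if each
  $H_j$ is void, then $K$ is void.
\item Its \textbf{classical form} says the following about all models of $\T$ whose
  basic sorts are subsets of $\N$: if no $H_j$ has a point, then $K$ has no point.
\end{itemize}
\end{defi}

\begin{thm}
\label{thm:transfer}
For every covering principle, the following are equivalent.
\begin{enumerate}
\item The classical form is provable in $\ETCS$.
\item The inductive form is derivable from $\T$ in intuitionistic higher-order logic.
\item The inductive form holds for every model of $\T$ in every topos.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Let $\E$ be the topos generated by the higher-order theory whose axioms are
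those of $\T$ and the statements that each $H_j$ is void~\cite{LS86}. It is small, and
a sentence holds in $\E$ exactly when it is derivable from these axioms. Let $F$ be a
world of $\E$. By Proposition~\ref{prop:finitary}, it sends the generic model to a
model of $\T$ with sites $FH_j$ and $FK$. This model is countable. The $FH_j$ are void,
so they have no points. By (1), $FK$ has no point. Theorem~\ref{thm:embedding} now
shows that $K$ is void in $\E$, which gives (2).

That (2) implies (3) is soundness. Finally, assume (3), and let $\Sc$ be a model of
$\ETCS$. For a countable model of $\T$ in $\Sc$, all the sites involved are countable.
By Proposition~\ref{prop:points}, they are void exactly when they have no point. Since
$\Sc$ is well-pointed, it follows that the classical form holds in $\Sc$. The
completeness theorem gives (1).
\end{proof}

\begin{rem}
Classical forms are $\Pi^1_2$ sentences, and every $\Pi^1_2$ sentence is equivalent to
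one. By Kleene's normal form, such a sentence can be written as
$\forall f\,\exists g\,\forall n.\ R(f|n,g|n)$ with $f,g:\N\to\N$ and $R$ primitive
recursive. Let $\T$ have one function symbol $f$. Let $H_1$ be the site of
Example~\ref{exa:bar} for the lists $s$ such that $R(f|n,s|n)$ fails for some $n$ at
most the length of $s$. Let $K$ be the site of the proposition $\bot$. The classical
form then says that $H_1$ always has a point.
\end{rem}

\subsection{Well-Quasi-Orders and Noetherian Rings}
To apply Theorem~\ref{thm:transfer}, we check that the statement is finitary and quote
its classical proof. The proofs quoted below only use sets obtained from $\N$ and the
given data by finitely many power sets, so they are proofs in $\ETCS$.

A preorder $Q$ is \textbf{inductively well} if the lists $s$ with $s_i\le s_j$ for some
$i<j$ form an inductive bar. Given finite graphs $\Gamma$ and $\Gamma'$ with edges
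labelled in $Q$, write $\Gamma\sqsubseteq\Gamma'$ if $\Gamma$ is a minor of $\Gamma'$
in such a way that the label of each edge of $\Gamma$ is at most the label of the
corresponding edge of $\Gamma'$.

\begin{cor}
The following holds in every topos. If $Q$ is an inductively well preorder, then the
finite graphs with edges labelled in $Q$ are inductively well under $\sqsubseteq$.
\end{cor}

\begin{proof}
Labelled graphs form a finitary subset of $\N\times\List(\N\times\N\times Q)$. The
relation $\Gamma\sqsubseteq\Gamma'$ says that there is a number that codes a minor
relation between the underlying graphs, and that the labels increase along it. The
first condition is primitive recursive, and the second is a bounded quantification over
the edges. So the statement is the inductive form of a covering principle. Its
classical form says that these graphs are well-quasi-ordered whenever $Q$ is a
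countable well-quasi-order. This is a theorem of Robertson and Seymour~\cite{RS10}.
\end{proof}

Higman's lemma and Kruskal's theorem follow in the same way. We turn to algebra.
Following Coquand and Persson~\cite{CP99}, a commutative ring is \textbf{inductively
Noetherian} if the lists in which some entry lies in the ideal generated by the earlier
entries form an inductive bar.

\begin{cor}
The following hold in every topos, for every inductively Noetherian commutative ring
$S$.
\begin{enumerate}
\item If $R\subseteq S$ is a subring and $S$ is finitely generated as an $R$-module,
  then $R$ is inductively Noetherian.
\item If $J$ is an ideal of $S$ and $a\in J^n$ for all $n$, then $a=ba$ for some
  $b\in J$.
\end{enumerate}
\end{cor}

\begin{proof}
Membership in the ideal generated by a list is finitary, as is the formula $a\in J^n$.
For (1), the theory has a predicate for $R$, a constant for a list of generators, and
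the axiom that every element is an $R$-linear combination of them. For (2), it has a
predicate for $J$, a constant $a$, and the axiom $\forall n.\ a\in J^n$, and $K$ is the
site of the proposition $\exists b\in J.\ a=ba$. Classically, a countable ring is
Noetherian exactly when its site has no point. So the classical forms are instances of
the Eakin--Nagata theorem and of Krull's intersection
theorem~\cite[Theorems 3.7 and 8.9]{Mat86}.
\end{proof}

We assumed neither decidability nor coherence in these corollaries. By item (2) of
Theorem~\ref{thm:transfer}, they are also theorems about sets in univalent foundations
with resizing.

\subsection{The Shape of Covering Principles}
We end this section by showing that three natural strengthenings of
Theorem~\ref{thm:transfer} fail.

First, the hypotheses have to be inductive. The site of a proposition $\varphi$ has no
point exactly when $\neg\neg\varphi$ holds. If the absence of points sufficed as a
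hypothesis, then the trivial principle with $H_1=K$ would give
$\neg\neg\varphi\to\varphi$.

Second, the conclusion cannot be a disjunction of two voidness statements. Let
$A\subseteq X$ and $B\subseteq Y$ be such that $a\in A\vee b\in B$ for all $a\in X$ and
$b\in Y$. Classically, it follows that $A=X$ or $B=Y$. For $X=1$,
$A=Y=\{*\mid\varphi\}$, and $B=\emptyset$, the hypothesis holds and the conclusion is
$\varphi\vee\neg\varphi$.

Third, we cannot replace $\ETCS$ by ZFC. The consistency of $\ETCS$ says that a
primitive recursive subset of $\N$ is everything, so it is a covering principle. It is
provable in ZFC. By Theorem~\ref{thm:transfer} and the second incompleteness theorem,
it fails in some topos.

\section{Related Work}
\label{sec:related}

The closest embedding theorems are those of Barr~\cite{Bar74} and Freyd~\cite{Fre72}.
Barr obtains choice in the covering topos, but only for Grothendieck toposes over a
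base with choice. Freyd embeds small elementary toposes exactly into products of
well-pointed toposes. Theorem~\ref{thm:embedding} adds choice in the target, together
with the preservation and reflection of well-foundedness. Theorem~\ref{thm:kripke} and
its compactness proof are modelled on Joyal's theorem about evaluation at set-valued
coherent functors~\cite{MR77}. Those functors need not preserve the natural numbers or
well-foundedness.

Rathjen~\cite{Rat16} proved constructively that classical infinitary logic is
conservative for geometric implications, and he examined the role of choice in Barr's
theorem. He eliminates choice over ZF, by passing to a constructible model inside a
forcing extension (see also the discussion in~\cite{Ble20}). We follow the same outline
of first making the data countable and then passing to an inner model. In our setting
the base is intuitionistic and has no replacement, and the statements have inductive
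hypotheses.

The removal of choice from classical proofs of $\Pi^1_2$ sentences goes back to G\"odel
and Shoenfield~\cite{Sho61}, and Mathias~\cite{Mat01} developed constructibility at the
strength of $\ETCS$. Proposition~\ref{prop:choice} is a variant of G\"odel's
construction. Because it bounds the types, a fixed point can take the place of the
condensation lemma.

The tools in Section~\ref{sec:boolean} are also known. Generic points and generic
enumerations are standard in topos theory~\cite{JT84}. The use of a Boolean
interpretation that depends on the conclusion goes back to Friedman~\cite{Fri78}, and
Coquand~\cite{Coq98} used Boolean models to obtain constructive conservativity results.
Blechschmidt and Oldenziel~\cite{BO} characterize inductive well-foundedness using
generic sequences in other toposes, and they use Boolean toposes to remove excluded
middle from proofs about it. To our knowledge, what is new here is the extension to
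proofs that use choice, over an arbitrary elementary topos, and the resulting exact
correspondence with $\ETCS$.

\section{Conclusion}
\label{sec:conclusion}

We showed that every small topos has enough classical worlds with choice to detect
isomorphisms and well-foundedness (Theorem~\ref{thm:embedding}), and that these worlds
give a Kripke semantics for its first-order logic (Theorem~\ref{thm:kripke}). As a
consequence, the internal language of toposes and $\ETCS$ prove the same covering
principles (Theorem~\ref{thm:transfer}). These results have not been formalized in a
proof assistant.

We did not obtain an exact classical counterpart for the other internal languages
in~\cite{vdW}. For $\Pi$-pretoposes, the least ideal and the double negation sheaves
are not available, and one would need a predicative replacement for both. For toposes
with a universe, our theorems apply, but one would hope to replace $\ETCS$ by ZFC. Such
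an embedding theorem would show that the existence of a nondegenerate topos with a
universe implies the consistency of ZF. Carneiro~\cite{Car26} proved the consistency of
ZF in type theory with universes and excluded middle. The question without excluded
middle is closely related to the strength of intuitionistic set theory with
replacement~\cite{FS85}, and we leave it open. Our method does not reach it, because
Construction~\ref{con:boolean} does not equip the Boolean topos with a universe.

\end{document}
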